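\documentclass[10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}
\title{Wormholes with isotropic pressure in $f(R)$-modified gravity theory:\\
obstructions beyond spherical symmetry and two dust solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Static wormholes supported by a perfect fluid are studied in metric $f(R)$ gravity, with Einstein gravity as a special case. It is shown that no complete axially symmetric wormhole of this kind exists if $F=df/dR$ and the lapse stay away from zero. No energy condition, equation of state or fall-off is assumed. For zero tidal force no symmetry is needed: if $f$ is smooth at $R=0$ with $F(0)>0$, every complete asymptotically flat solution with $F\geq0$, and every one obeying the null energy condition, is Minkowski spacetime. For $f=R+\alpha R^n$ neither of the last two conditions is required. Finally, two complete zero-tidal-force dust wormholes are obtained in which $F$ changes sign and all the standard energy conditions hold at every point.
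\end{abstract}
\maketitle

\section{Introduction}
A traversable wormhole is a horizon-free passage between two large regions of space. The usual model is the Morris--Thorne line element \cite{MT}
\begin{equation}\label{mt}
ds^2=-e^{2\Phi(r)}dt^2+\frac{dr^2}{1-b(r)/r}+r^2d\Omega^2 ,
\end{equation}
with redshift function $\Phi$ and shape function $b$. Its throat lies at a radius $r_0$ with $b(r_0)=r_0$ and $b'(r_0)<1$. The case of constant $\Phi$ is called the case of zero tidal force. Most known models need unequal radial and transverse pressures, and it is natural to ask whether a perfect fluid can serve instead.

Several obstructions rest on energy conditions. Among them are topological censorship \cite{FSW}, Masood-ul-Alam's theorem on the topology of static fluid spacetimes \cite{MA}, and the no-go theorem of Bronnikov and Starobinsky for ghost-free scalar-tensor and $f(R)$ theories \cite{BS,BSS}. These say nothing about exotic fluids. The obstructions known to us that use isotropy alone concern spherical symmetry. In Einstein gravity, Cataldo, Liempi and Rodr\'iguez \cite{CLR} excluded zero tidal force. Bronnikov, Baleevskikh and Skvortsova \cite{BBS} allowed any redshift function and excluded wormholes whose two ends are flat or anti-de Sitter.

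In $f(R)$ gravity the curvature terms can take over the role of exotic matter \cite{LO}. Ghosh, Mitra and Chakraborty \cite{GMC} solved the isotropy equation for two shape functions and concluded that isotropic wormholes with zero tidal force are possible in this theory. For anisotropic matter they also reported a region in which all energy conditions hold.

The present work determines when such solutions can exist globally. Theorem~\ref{t1} extends the obstruction of \cite{BBS} from spherical to axial symmetry, and from Einstein gravity to $f(R)$ gravity, for arbitrary topology. Theorem~\ref{t2} treats asymptotically flat solutions with zero tidal force and no symmetry at all. Theorem~\ref{t3} shows what a spherical solution of the type sought in \cite{GMC} requires: $F$ must change sign (or vanish identically), and with two flat ends $f$ cannot have a regular Einstein limit. Within these limits we give two solutions that combine isotropy, zero tidal force and all the energy conditions on the whole spacetime.

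Section~\ref{s2} collects the field equations. Section~\ref{s3} treats axial symmetry with anisotropic matter, and section~\ref{s4} treats isotropic matter. The two solutions are given in section~\ref{s5}, and section~\ref{s6} contains a summary.

\section{Basic equations in $f(R)$-modified gravity theory}\label{s2}
With $8\pi G=1$, the action $\frac12\int f(R)\,dV+S_M$ gives
\begin{equation}\label{fe}
FR_{\mu\nu}-\tfrac12 fg_{\mu\nu}-\nabla_\mu\nabla_\nu F+g_{\mu\nu}\Box F=T_{\mu\nu},\qquad F=f_R=\frac{df}{dR}.
\end{equation}
The function $f$ is taken to be single-valued and smooth on an interval containing the values of $R$. We consider the general static metric
\begin{equation}
ds^2=-e^{2\Phi}dt^2+g
\end{equation}
on $\mathbb R\times\Sigma$. Here $\Sigma$ is a connected three-manifold without boundary, and $\Phi$ and $g$ are smooth, so there are no horizons or thin shells. The symbols $D$, $\Delta$ and $\Ric$ refer to $g$, and $P_{ij}=T_{ij}$ is the stress. Equation (\ref{fe}) gives $T_{ti}=0$. A perfect fluid is therefore at rest wherever $\rho+p\neq0$, and it always has $P=pg$.

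Write $A\simeq B$ when two tensors differ by a function times $g$. Since $R_{ij}=\Ric_{ij}-D_iD_j\Phi-D_i\Phi D_j\Phi$, the spatial part of (\ref{fe}) reads
\begin{equation}\label{tf}
F\left(\Ric-D^2\Phi-d\Phi^2\right)-D^2F\simeq P .
\end{equation}
Where $F\neq0$, put
\begin{equation}
\Psi=\ln|F|,\qquad \gamma=e^{2(\Phi+\Psi)}g .
\end{equation}
This is the standard rescaled spatial metric \cite{Ger}, formed in the Einstein frame. In three dimensions $\Ric_\gamma\simeq\Ric-D^2(\Phi+\Psi)+(d\Phi+d\Psi)^2$. Also $D^2F/F=D^2\Psi+d\Psi^2$. The second derivatives thus cancel, and
\begin{equation}\label{key}
\Ric_\gamma\simeq d\Phi^2+d\Psi^2+(d\Phi+d\Psi)^2+P/F .
\end{equation}

For zero tidal force we set $\Phi=0$. Then $R$ is the scalar curvature of $g$, and the full field equations are
\begin{equation}\label{us}
\rho=\tfrac12f-\Delta F,\qquad P=F\,\Ric-D^2F+\left(\Delta F-\tfrac12f\right)g .
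\end{equation}
If $P$ is defined by this formula from any two functions $F$ and $f$ on $\Sigma$, the Bianchi and Ricci identities give
\begin{equation}\label{div}
\mathrm{div}\,P=\tfrac12\left(F\,dR-df\right).
\end{equation}
For a solution the right side vanishes, so an isotropic pressure is constant.

In spherical symmetry we use the proper distance $l$, which is regular at the throat. Thus $g=dl^2+r(l)^2d\Omega^2$ and $\dot r^2=1-b/r$, where a dot means $d/dl$. The radial and transverse eigenvalues of $\Ric$ are $-2\ddot r/r$ and $(1-\dot r^2-r\ddot r)/r^2$. For $\Phi=0$ this yields
\begin{align}
R&=-\frac{4\ddot r}{r}+\frac{2(1-\dot r^2)}{r^2},\label{R}\\
p_r&=-\frac{2\ddot r}{r}F+\frac{2\dot r}{r}\dot F-\frac f2,\label{pr}\\
p_t-p_r&=\ddot F-\frac{\dot r}{r}\dot F+\frac{r\ddot r+1-\dot r^2}{r^2}F,\label{iso}\\
\rho+p_r&=-\ddot F-\frac{2\ddot r}{r}F.\label{nec}
\end{align}
The vanishing of (\ref{iso}) is the isotropy equation of \cite{GMC}. The density used there, $\rho=Fb'/r^2=FR/2$, agrees with (\ref{us}) only if $f=RF+2\Delta F$. We do not impose this extra relation.

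\section{Axially symmetric wormholes with anisotropic matter field}\label{s3}
Let the redshift function be arbitrary, and assume the following.
\begin{itemize}
\item[(A1)] $F$ has no zero and $\gamma$ is complete.
\item[(A2)] $g$ has a Killing field $\xi\not\equiv0$ with $\xi(\Phi)=0$, and the axis $\{\xi=0\}$ is not empty.
\item[(A3)] $\left[P(e,e)-P(\xi,\xi)\right]/F\geq0$ for all vectors $e\perp\xi$ with $|e|=|\xi|$.
\end{itemize}
Condition (A1) holds whenever $g$ is complete and $e^\Phi|F|$ has a positive lower bound. In particular it holds for flat or anti-de Sitter ends if $F$ stays away from zero. Condition (A2) is axial symmetry. For $F>0$, condition (A3) says that the azimuthal pressure does not exceed the pressure in any orthogonal direction. It places no restriction on $\rho$, and a perfect fluid satisfies it with equality.

The flow of $\xi$ preserves the spacetime metric, and hence $R$ and $\Psi$. So $\xi$ is a Killing field of $\gamma$, and the three squares in (\ref{key}) vanish on it. With (A3) we obtain
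\begin{equation}\label{order}
\Ric_\gamma(e,e)\geq\Ric_\gamma(\xi,\xi)\qquad\text{for }e\perp\xi,\ |e|=|\xi| .
\end{equation}
For the rest of this section all geometric operations refer to $\gamma$. We work on the universal cover $\widetilde\Sigma$, which is complete and orientable and also satisfies (\ref{order}).

\subsubsection{Connectedness of the axis}
The wormhole (\ref{mt}) has two separate axes, $\theta=0$ and $\theta=\pi$. We show that (\ref{order}) allows only one. The method is the second variation of length, as in Frankel's theorem \cite{Fr}, but no sign of the curvature is used.

At a zero of $\xi$ the derivative $\nabla\xi$ is antisymmetric and nonzero, so $\nabla_X\xi=a\times X$ for some vector $a\neq0$. Near that point the axis is the geodesic tangent to $a$. Each component of the axis is therefore an embedded geodesic and a closed subset.

Suppose that $x$ is a point of the axis and $B$ is a component not containing $x$. By completeness there is a shortest geodesic from $x$ to $B$. Let it be parametrized by arc length $s\in[0,L]$, with unit tangent $T$. It meets $B$ orthogonally. Call a vector field $X\perp T$ along it admissible if $X(0)=0$ and $X(L)$ is tangent to $B$. As $B$ is a geodesic, the second variation has no boundary term, and
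\begin{equation}\label{index}
I(X,X)=\int_0^L\left(|\nabla_TX|^2-K(T,X)|X|^2\right)ds\geq0
\end{equation}
for every admissible $X$. Here $K$ is the sectional curvature.

Along the geodesic $\xi$ is a Jacobi field that vanishes at both ends. Hence $\xi\perp T$ and $I(\xi,\xi)=0$. Now rotate it through a right angle:
\begin{equation}
Y=T\times\xi .
\end{equation}
This field is admissible, with $|Y|=|\xi|$ and $|\nabla_TY|=|\nabla_T\xi|$. For an orthonormal frame $e_1,e_2,e_3$ in three dimensions, $K(e_1,e_2)-K(e_1,e_3)=\Ric_\gamma(e_2,e_2)-\Ric_\gamma(e_3,e_3)$. Therefore
\begin{equation}
I(Y,Y)=I(\xi,\xi)-\int_0^L\left[\Ric_\gamma(Y,Y)-\Ric_\gamma(\xi,\xi)\right]ds\leq0 .
\end{equation}
The form $I$ is nonnegative, so $I(Y,Y)=0$ and $I(Y,X)=0$ for all admissible $X$.

Taking first those $X$ with $X(L)=0$, we find that $Y$ satisfies the Jacobi equation. Next take $X(L)=a$, where $a$ is the vector defined above at the end point. Integration by parts gives $\langle\nabla_TY(L),a\rangle=0$. But $T(L)\perp a$, so
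\begin{equation}
\nabla_TY(L)=T\times(a\times T)=a .
\end{equation}
This forces $a=0$, a contradiction. The axis in $\widetilde\Sigma$ is thus connected, and so is its image in $\Sigma$.

\subsubsection{Topology of the space}
The flow of $\xi$ is complete. It is also periodic, since an isometry is determined by its differential at a fixed point. We thus have an effective circle action on $\widetilde\Sigma$. By the slice theorem its orbit space $O$ is a surface whose boundary is the image of the axis. The action is free elsewhere, apart from isolated orbits with finite isotropy (see \cite{Ray}).

Paths in $O$ lift and the orbits are connected, so $O$ is simply connected. Its boundary is connected and nonempty. Hence $O$ is a closed disc or a closed half-plane.

Suppose an orbit had isotropy $\mathbb Z_k$ with $k>1$. A small loop linking it projects to a loop that winds $k$ times about the corresponding point of $O$. The winding number modulo $k$ would then map $\pi_1(\widetilde\Sigma)$ onto $\mathbb Z_k$, which is impossible. So $\widetilde\Sigma$ is $O\times S^1$ with the circles over $\partial O$ collapsed, that is, $S^3$ or $\mathbb R^3$.

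In the first case $\Sigma$ is compact. In the second the axis of $\widetilde\Sigma$ is a line, on which $\pi_1(\Sigma)$ acts freely and discretely by isometries. Then either $\Sigma=\mathbb R^3$, or $\pi_1(\Sigma)=\mathbb Z$ and the axis of $\Sigma$ is a circle. In the latter case $\Sigma$ is homotopy equivalent to a circle, so $H_2(\Sigma;\mathbb Z_2)=0$. A closed surface separating two ends would be nonzero in this group. We have proved the following.

\begin{theorem}\label{t1}
For a static solution of (\ref{fe}) satisfying (A1)--(A3), the axis is connected and $\Sigma$ has at most one end. If the axis extends to infinity, $\Sigma$ is diffeomorphic to $\mathbb R^3$. For a perfect fluid these conclusions follow from (A1) and (A2) alone.
\end{theorem}

Thus neither a bridge between two universes nor a handle attached to one asymptotically flat universe is possible. Equivalently, in a wormhole with $F>0$ that satisfies (A1) and (A2), the azimuthal pressure must somewhere exceed the pressure in an orthogonal direction. The choice $f=R-2\Lambda$ gives the result for Einstein gravity.

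The proof also covers the scalar-tensor Lagrangian $\frac12[F(\chi)R-Z(\chi)(\partial\chi)^2]-U(\chi)$ with a static, axially symmetric field $\chi$. The three squares in (\ref{key}) are then replaced by
\[
2\left(d\Phi+\tfrac12d\Psi\right)^2+F^{-2}\left(FZ+\tfrac32F_\chi^2\right)d\chi^2 .
\]
So (\ref{order}) still holds if $FZ+\frac32F_\chi^2\geq0$, that is, if the scalar is not a ghost.

\section{Isotropic matter field and wormholes in $f(R)$-gravity theory}\label{s4}

\subsubsection{Zero tidal force without symmetry}
Let $\Phi=0$ and $P=pg$, and let $(\Sigma,g)$ be asymptotically flat. By this we mean that $\Sigma$ consists of a compact set and one or more (finitely many) ends. Each end is the exterior of a ball in $\mathbb R^3$, on which, with $r=|x|$,
\begin{equation}
g_{ij}-\delta_{ij}=O(r^{-\tau}),\qquad\tau>\tfrac12 ,
\end{equation}
and every derivative gains one power of $1/r$. We also assume a regular Einstein limit: $f$ is smooth at $R=0$ and $F_0=f_R(0)>0$. The sign of $F$ elsewhere is left free.

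By (\ref{div}) the pressure is constant, and its value at infinity is $-f(0)/2$. Adding a constant to $f$ changes neither $F$ nor $\rho+p$. We may therefore normalize $f(0)=0$, so that $p=0$. Taking the trace in (\ref{us}) gives
\begin{equation}\label{trace}
\Delta F=S(R):=\tfrac14\left(3f-2Rf_R\right),\qquad \rho+p=\tfrac14\left(2Rf_R-f\right).
\end{equation}
Both right sides equal $F_0R/4+O(R^2)$ near $R=0$.

\emph{Step 1: the mass vanishes.} Suppose $R=O(r^{-j})$ with $j>0$, each derivative gaining one power. Then $\Delta F=O(r^{-j-2})$ in the same sense. As $S$ has a smooth inverse near $0$, also $R=O(r^{-j-2})$. By iteration $R$, $F-F_0$ and their derivatives decay faster than every power of $r$. By (\ref{us}) so does $\Ric$.

For $\tau>\frac12$ the ADM mass of an end equals \cite{MiT}
\[
-\frac1{8\pi}\lim_{r\to\infty}\int_{|x|=r}\left(\Ric-\tfrac12Rg\right)(x,\nu)\,dA ,
\]
where $\nu$ is the outward unit normal. It is therefore zero. By the positive mass theorem \cite{PMT}, a complete asymptotically flat three-manifold with integrable $R\geq0$ and an end of zero mass is Euclidean space. (If $\Sigma$ is not orientable, apply this to its orientable double cover.) So either $(\Sigma,g)$ is Euclidean space or
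\begin{equation}\label{neg}
R_{\min}=\min_\Sigma R<0 .
\end{equation}
We assume (\ref{neg}) from now on.

\emph{Step 2: $f_{RR}(0)\geq0$.} Suppose $f_{RR}(0)<0$. Wherever $|R|$ is small, $u=F-F_0$ satisfies $\Delta u+qu=0$. Here $q=-S/(f_R-F_0)$ is a smooth function of $R$, with $q(0)=-F_0/(4f_{RR}(0))=:k^2$ and $k>0$. We show that $u$ vanishes near infinity, by a weighted energy argument of the kind introduced by Kato \cite{Ka}.

On an end, carry the angular coordinates along the curves orthogonal to the spheres $|x|=r$. Then $g=n^2dr^2+h$ with $n\to1$. In this step a prime means $\partial_r$, and $\epsilon$ stands for any term that is $O(r^{-1-\tau})$. Asymptotic flatness gives $n'=\epsilon$ and $|h'-2h/r|_h=\epsilon$. The equation for $u$ becomes
\[
u''+Hu'+\mathcal Lu+Qu=0,\qquad \mathcal Lu=n\,\mathrm{div}_h(n\,\mathrm{grad}_hu),
\]
where $H=[\ln(\sqrt{\det h}/n)]'=2/r+\epsilon$, $Q=n^2q\to k^2$ and $Q'=\epsilon$. On each sphere use the measure $d\mu=dA_h/n$, so that $(d\mu)'=H\,d\mu$. The operator $\mathcal L$ is symmetric for this measure, and $-\int v\mathcal Lv\,d\mu=\int G(v)\,d\mu$ with $G(v)=n^2|\mathrm{grad}_hv|^2$.

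Put $w=\exp(r^{-1/2})$ and $\eta=-w'/w=\frac12r^{-3/2}$. Note that $\epsilon=o(\eta)$. Choose $\varphi(r)$ with $\varphi'=1/(rw)$. For $m\geq2$ the function $v=e^{m\varphi}u$ satisfies
\[
v''+(H-2m\varphi')v'+\mathcal Lv+(Q+m^2\varphi'^2)v=m(\varphi''+H\varphi')v .
\]
Define $E(r)=\int\left[v'^2-G(v)+(Q+m^2\varphi'^2)v^2\right]d\mu$. Differentiating and using the equation for $v$, we get
\begin{align}
\frac{(wE)'}{w}=\int\Big\{&(4m\varphi'-H-\eta)v'^2+2m(\varphi''+H\varphi')vv'+(\eta+\epsilon)G(v)\nonumber\\
&+\left[Q'+(H-\eta)Q+m^2\varphi'^2(\eta+\epsilon)\right]v^2\Big\}\,d\mu .
\end{align}
The following bounds hold beyond a radius $r_1$ that does not depend on $m$. The first two terms add up to at least
\[
\frac{2m}{r}v'^2-\frac{4m}{r^2}|vv'|\geq-\frac{2m}{r^3}v^2 .
\]
The third term is nonnegative. The square bracket is at least
\[
\frac{k^2}{r}+\frac{m^2}{4r^{7/2}}\geq\frac{km}{r^{9/4}}\geq\frac{2m}{r^3} .
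\]
Thus $wE$ is nondecreasing for $r\geq r_1$. Since $e^{m\varphi}=O(r^m)$, Step 1 shows that $E\to0$. Hence $E(r)\leq0$ for all $r\geq r_1$ and $m\geq2$. At fixed $r$, the quantity $e^{-2m\varphi}E$ is a quadratic polynomial in $m$ with leading coefficient $2\varphi'^2\int u^2d\mu$. So $u=0$ for $r\geq r_1$.

For small $|R|$ the conditions $u=0$ and $R=0$ are equivalent, so the set $\{R=0\}$ has interior points. At any limit point of this interior, $\Delta u+qu=0$ holds on a small ball and $u$ vanishes on an open part of that ball. By unique continuation \cite{Ar}, $u$ vanishes on the whole ball. The interior of $\{R=0\}$ is therefore closed, and $R\equiv0$. This contradicts (\ref{neg}).

\emph{Step 3: $F$ becomes negative.} For $R_{\min}<c<0$ the region $\{R<c\}$ has compact closure. Define
\[
J(c)=\int_{R<c}S(R)\,dV,\qquad M(c)=\int_{R<c}\Delta R\,dV .
\]
The function $M$ is bounded, because $\Delta R$ is integrable. If $c$ is a regular value of $R$, then (\ref{trace}) and the divergence theorem give
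\begin{equation}\label{flux}
J(c)=f_{RR}(c)\,M(c),\qquad M(c)=\int_{R=c}|DR|\,dA>0 .
\end{equation}
Regular values are dense by Sard's theorem.

Let $c_*$ be the least number in $[R_{\min},0)$ such that $S<0$ on $(c_*,0)$. On this interval $J$ is strictly decreasing, since $R$ takes every value in it. By (\ref{flux}) and Step 2, its limit as $c\to0^-$ is nonnegative. Hence $J>0$ on $(c_*,0)$. By (\ref{flux}) again, $f_{RR}>0$ on a dense subset, so $f_R$ is strictly increasing on $[c_*,0]$.

If $c_*$ were equal to $R_{\min}$, the integrand of $J$ would be nonpositive, contrary to $J>0$. So $c_*>R_{\min}$ and $S(c_*)=0$. This means $f(c_*)=\frac23c_*f_R(c_*)$, and it follows that
\[
\tfrac13c_*f_R(c_*)=c_*f_R(c_*)-f(c_*)=\int_{c_*}^0\left[f_R(c)-f_R(c_*)\right]dc>0 .
\]
Therefore $f_R(c_*)<0$. Finally, (\ref{trace}) gives $\rho+p<0$ at the points where $R$ is small and negative. We have obtained the following.

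\begin{theorem}\label{t2}
Let $f$ be smooth at $R=0$ with $f_R(0)>0$, normalized by $f(0)=0$. Consider an asymptotically flat perfect-fluid solution with zero tidal force that is not Minkowski spacetime. Then the fluid violates the null energy condition somewhere, and there is a number $c_*$ with $R_{\min}<c_*<0$ such that
\begin{equation}\label{alt}
f\text{ is strictly convex on }[c_*,0],\qquad 3f(c_*)=2c_*f_R(c_*),\qquad f_R(c_*)<0 .
\end{equation}
In particular $F<0$ somewhere on $\Sigma$.
\end{theorem}

Condition (\ref{alt}) can be tested on $f$ alone. For $f=R+\alpha R^n$ with integer $n\geq2$, its middle equation gives $\alpha c_*^{n-1}=1/(2n-3)$. Then $f_R(c_*)=1+n/(2n-3)>0$. In these theories Minkowski spacetime is thus the only such solution, for either sign of $\alpha$ and with no assumption on $F$ or on the density.

\subsubsection{Spherical symmetry}
Now let $g=dl^2+r(l)^2d\Omega^2$, with $l\in\mathbb R$ and $r\geq r_0>0$. In this case no condition on the decay of $F$ or $e^\Phi$ is needed. For any $\Phi(l)$, equation (\ref{tf}) with $P=pg$ becomes
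\begin{equation}\label{lin}
\ddot F-\frac{\dot r}{r}\dot F+\left(\ddot\Phi+\dot\Phi^2-\frac{\dot r}{r}\dot\Phi+\frac{r\ddot r+1-\dot r^2}{r^2}\right)F=0 .
\end{equation}
Suppose $F$ has no zero, and put $\omega=(\dot\Phi+\dot\Psi+\dot r/r)/r$. Then (\ref{lin}) reads
\[
r\dot\omega=-\dot\Phi^2-\dot\Psi^2-\frac{\dot r^2}{r^2}-\frac1{r^2}<-\frac13r^2\omega^2 .
\]
The variable $\sigma=\int r\,dl$ covers the whole real line, and $d\omega/d\sigma<-\omega^2/3$. So $\omega$ is nonzero somewhere. A negative value makes it diverge at a finite larger $\sigma$, and a positive value at a finite smaller $\sigma$. Hence $F$ has a zero. As (\ref{lin}) is linear, the zero is simple unless $F\equiv0$.

Suppose next that $\Phi=0$, that both ends are asymptotically flat, and that $f$ is smooth at $0$ with $f_R(0)\neq0$. Reversing the signs of $f$ and $T_{\mu\nu}$ if necessary, we may apply Theorem~\ref{t2}, with $f(0)=0$ and $p=0$. By (\ref{alt}), $f_R$ has exactly one zero $c_0$ in $(c_*,0)$. It is negative on $[c_*,c_0)$, and $f(c_0)<0$.

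Let $(l_1,l_2)$ be a component of the bounded, nonempty set $\{R<c_0\}$. At both end points $F=0$, so (\ref{pr}) gives
\[
4\dot r\dot F/r=f(c_0)<0 .
\]
Just inside the interval $F$ is negative, and hence $\dot F(l_1)<0<\dot F(l_2)$. It follows that $\dot r(l_1)>0>\dot r(l_2)$, so $r$ has a maximum inside the interval. At that point (\ref{R}) gives $R\geq2/r^2>0$, which contradicts $R<c_0$. This proves the following.

\begin{theorem}\label{t3}
In a static, spherically symmetric perfect-fluid solution with $l\in\mathbb R$ and $r\geq r_0>0$, either $F$ changes sign or $F\equiv0$. If $f$ is smooth at $R=0$ and $f_R(0)\neq0$, no such solution has zero tidal force and two asymptotically flat ends.
\end{theorem}

\section{Wormhole solutions with dust and energy conditions}\label{s5}
We now drop, in turn, the regularity of $f$ at $R=0$ and the flatness of the ends. Both solutions have $\Phi=0$ and a complete spatial metric, so they are geodesically complete. Both have $p_r=p_t=0$. The null, weak, strong and dominant energy conditions then all reduce to $\rho\geq0$.

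\subsubsection{Shape function: $b(r)=r_0^2/r$}
This is the asymptotically flat geometry of Ellis and Bronnikov \cite{EB}. Its isotropy equation was solved in Legendre functions in \cite{GMC}. What we add is the matter content given by the full equations, and its sign.

In units with $r_0=1$ we have $r^2=1+l^2$ and $R=-2/r^4$. Let $F$ be the solution of
\begin{equation}\label{ell}
\ddot F-\frac{l}{r^2}\dot F+\frac{2}{r^4}F=0,\qquad F(0)=1,\quad\dot F(0)=0 ,
\end{equation}
and define
\begin{equation}
f=\frac{4l}{r^2}\dot F-\frac{4}{r^4}F .
\end{equation}
By (\ref{pr}) and (\ref{iso}) both pressures vanish. The functions $F$ and $f$ are even and analytic in $l$, and $R$ is an increasing function of $l^2$ with nonzero derivative. So they are single-valued analytic functions of $R$ on $[-2,0)$. Since $P=0$, identity (\ref{div}) gives $df/dR=F$. All the field equations therefore hold, and (\ref{nec}) and (\ref{ell}) give
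\begin{equation}
\rho=-l\dot F/r^2 .
\end{equation}

To find the sign, put $z=\dot F/r$ and $y=l/r^3$. Then $r^5\dot z=-2F$ and $r^5\dot y=1-2l^2$. The function $W=r^5(\dot zy-z\dot y)$ satisfies
\[
W(0)=0,\qquad\dot W=2lz\left(2-r^{-2}\right).
\]
The ratio $z/y$ tends to $-2$ as $l\to0^+$. As long as $z$ stays negative, $W$ is negative and this ratio decreases. So $z$ cannot return to zero, and $z\leq-2y$ for all $l>0$. Using the symmetry $l\to-l$, we conclude that everywhere
\begin{equation}
\rho\geq\frac{2l^2}{(1+l^2)^2}\geq0,\qquad F\leq1-\ln(1+l^2).
\end{equation}
All four energy conditions hold on the whole wormhole. Also $F\to-\infty$ as $R\to0^-$, in agreement with Theorems~\ref{t2} and~\ref{t3}.

\subsubsection{Shape function: $b(r)=\frac87r-\frac{r^3}{7r_0^2}$}
Here $b(r_0)=r_0$ and $b'(r_0)=5/7$. Put $L=\sqrt7\,r_0$. Then $r=r_0\cosh(l/L)$, and both spatial ends are asymptotically hyperbolic. We take the polynomial
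\begin{equation}
f(R)=\frac{L^2}{12}R^2-R-\frac1{L^2}.
\end{equation}
In units with $L=1$, write $s=\mathrm{sech}^2l$. Then $\ddot r/r=1$ and $(r\ddot r+1-\dot r^2)/r^2=8s$, and
\begin{gather*}
R=16s-6,\qquad F=\tfrac83s-2,\qquad \tfrac12f=4-16s+\tfrac{32}3s^2,\\
\frac{\dot r}{r}\dot F=-\tfrac{16}3s(1-s),\qquad\ddot F=\tfrac{32}3s-16s^2 .
\end{gather*}
Substituting in (\ref{pr})--(\ref{nec}) and restoring $L$, we obtain
\begin{equation}
p_r=p_t=0,\qquad\rho=\frac4{L^2}\left(1-2\,\mathrm{sech}^2\frac lL\right)^2\geq0 .
\end{equation}
This wormhole has bounded curvature and density, and $f_{RR}>0$. All four energy conditions again hold everywhere. The function $F$ equals $2/3$ at the throat and tends to $-2$ at both ends.

\section{Summary and concluding remarks}\label{s6}
Two questions have been considered. The first is whether the obstruction to static perfect-fluid wormholes depends on spherical symmetry or on Einstein's equations. It depends on neither. It persists under axial symmetry in every $f(R)$ theory, for any density and redshift function, as long as (A1) holds. For zero tidal force, flat ends and a regular Einstein limit, it persists with no symmetry unless $f$ has the special property (\ref{alt}).

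The second question is in what form the conclusion of \cite{GMC} holds for complete solutions of the full field equations. Isotropic wormholes with zero tidal force do exist, and their matter can be dust of nonnegative density. In spherical symmetry, however, $F$ must change sign unless it vanishes identically. The effective gravitational constant is then negative in part of the space. Moreover, one must give up either two flat ends or a regular Einstein limit. The two solutions show that giving up either one is enough. We make no claim about their stability.

Some hypothesis on the axis or on the ends is necessary even when $F>0$. If $h$ is the metric of a closed hyperbolic surface, the familiar two-ended metric $dl^2+\cosh^2l\,h$ has constant curvature and solves (\ref{us}) with a perfect fluid. Two asymptotically flat cases are not decided here. One is a nonconstant redshift function without axial symmetry. The other is a nonspherical solution in which $F$ has zeros; for zero tidal force and a regular Einstein limit, this case is confined to the theories satisfying (\ref{alt}).

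\begin{thebibliography}{99}
\bibitem{MT} M. S. Morris and K. S. Thorne, Am. J. Phys. \textbf{56}, 395 (1988).
\bibitem{FSW} J. L. Friedman, K. Schleich and D. M. Witt, Phys. Rev. Lett. \textbf{71}, 1486 (1993).
\bibitem{MA} A. K. M. Masood-ul-Alam, Commun. Math. Phys. \textbf{108}, 193 (1987).
\bibitem{BS} K. A. Bronnikov and A. A. Starobinsky, JETP Lett. \textbf{85}, 1 (2007), arXiv:gr-qc/0612032.
\bibitem{BSS} K. A. Bronnikov, M. V. Skvortsova and A. A. Starobinsky, Grav. Cosmol. \textbf{16}, 216 (2010), arXiv:1005.3262.
\bibitem{CLR} M. Cataldo, L. Liempi and P. Rodr\'iguez, Phys. Lett. B \textbf{757}, 130 (2016), arXiv:1604.04578.
\bibitem{BBS} K. A. Bronnikov, K. A. Baleevskikh and M. V. Skvortsova, Phys. Rev. D \textbf{96}, 124039 (2017), arXiv:1708.02324.
\bibitem{LO} F. S. N. Lobo and M. A. Oliveira, Phys. Rev. D \textbf{80}, 104012 (2009), arXiv:0909.5539.
\bibitem{GMC} B. Ghosh, S. Mitra and S. Chakraborty, \emph{Some specific wormhole solutions in $f(R)$-modified gravity theory}, arXiv:2108.04672.
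\bibitem{Ger} R. Geroch, J. Math. Phys. \textbf{12}, 918 (1971).
\bibitem{Fr} T. Frankel, Pacific J. Math. \textbf{11}, 165 (1961).
\bibitem{Ray} F. Raymond, Trans. Amer. Math. Soc. \textbf{131}, 51 (1968); G. E. Bredon, \emph{Introduction to Compact Transformation Groups} (Academic Press, 1972).
\bibitem{MiT} P. Miao and L.-F. Tam, \emph{Evaluation of the ADM mass and center of mass via the Ricci tensor}, arXiv:1408.3893, Theorem 1.1(a).
\bibitem{PMT} R. Schoen and S.-T. Yau, Commun. Math. Phys. \textbf{65}, 45 (1979); E. Witten, Commun. Math. Phys. \textbf{80}, 381 (1981); R. Bartnik, Commun. Pure Appl. Math. \textbf{39}, 661 (1986).
\bibitem{Ka} T. Kato, Commun. Pure Appl. Math. \textbf{12}, 403 (1959).
\bibitem{Ar} N. Aronszajn, J. Math. Pures Appl. \textbf{36}, 235 (1957).
\bibitem{EB} H. G. Ellis, J. Math. Phys. \textbf{14}, 104 (1973); K. A. Bronnikov, Acta Phys. Pol. B \textbf{4}, 251 (1973).
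\end{thebibliography}
\end{document}
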